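# Tropical majorization of eigenvalues at arbitrary precision, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Bapat and Gaubert proved that the valuations of the eigenvalues of a matrix or matrix polynomial are weakly majorized by its tropical eigenvalues, with equality for generic leading coefficients. We strengthen this to a necessary and sufficient condition, valid up to repetition of the data, with no genericity hypothesis. For entries known to any finite precision, we give the optimal majorant and the exact set on which it is attained. We then prove that every Newton polygon satisfying these two constraints occurs in all sufficiently large cyclic blow-ups. When only the valuations of a matrix are known, we obtain new inequalities beyond majorization. If its tropical eigenvalues are distinct, we classify all spectra that occur in blow-ups. Without blow-up, the realization problem is NP-hard.

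## 1. Statements

### 1.1 Notation

Let $K$ be an algebraically closed field with a nontrivial valuation $\nu:K\to\mathbb R\cup\{\infty\}$, for example the complex Puiseux series. Write $G$, $\mathcal O$, $\mathfrak m$ and $\mathbb F$ for its value group, valuation ring, maximal ideal and residue field. Fix a homomorphism $G\to K^*$, $a\mapsto\epsilon^a$, with $\nu(\epsilon^a)=a$. "Open" refers to the valuation topology. Nonempty open subsets of $K^q$ are Zariski dense. Put $[k]=\{1,\dots,k\}$.

Let $N=nd$. A *polygon* is the lower convex hull of points $(k,p_k)$, where $0\le k\le N$ and $p_k\in G\cup\{\infty\}$, viewed as a function on $[0,N]$. Its endpoints count as vertices. For an $n\times n$ matrix polynomial $\mathcal A=\sum_{\ell=0}^d\mathcal A_\ell Y^\ell$, write
$$\det\mathcal A=\sum_{k=0}^N c_kY^{N-k},$$
and let $\mathrm{NP}(\mathcal A)$ be the polygon with $p_k=\nu(c_k)$. Its slopes are the valuations of the finite nonzero eigenvalues. If $\mathcal A_d=I$ and the eigenvalues have valuations $\Lambda_1\le\dots\le\Lambda_N$, then $\mathrm{NP}(\mathcal A)(k)=\Lambda_1+\dots+\Lambda_k$. A matrix $\mathcal M$ is treated as $YI-\mathcal M$.

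The Gauss valuation $\nu_\gamma(\sum f_iY^i)=\min_i(\nu(f_i)+i\gamma)$ extends to $K(Y)$. We write $\operatorname{per}$ for the min-plus permanent.

The *contact set* of polygons $\Pi\ge\Gamma$ is $\{s:\Pi(s)=\Gamma(s)<\infty\}$. It is determined by its integer points. The polygon $\Pi^{[m]}(s)=m\Pi(s/m)$ repeats every slope of $\Pi$ exactly $m$ times.

### 1.2 Previous results

Suppose that $(\mathcal A_\ell)_{ij}=a_{\ell ij}\epsilon^{A_{\ell ij}}+o(\epsilon^{A_{\ell ij}})$. The tropical eigenvalues $\gamma_1\le\gamma_2\le\cdots$ are the breakpoints, with multiplicity, of $\gamma\mapsto\operatorname{per}\widehat A(\gamma)$, where
$$\widehat A(\gamma)_{ij}=\min_\ell(A_{\ell ij}+\ell\gamma).$$
Akian, Bapat and Gaubert [ABG] proved three things.

- For matrices and monic matrix polynomials, $\Lambda_1+\dots+\Lambda_k\ge\gamma_1+\dots+\gamma_k$ for all $k$ (Theorems 4.4, 7.1, 8.1).
- Equality holds for generic $a$ (Theorems 7.4, 8.3).
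- If an auxiliary matrix polynomial $a^{(\gamma)}$ is regular, its nonzero eigenvalues are the leading coefficients of the eigenvalues of valuation $\gamma$ (Theorem 8.2).

Equality has since been studied for totally positive matrices [GN] and totally nonnegative ones [SM]. There are also archimedean analogues [AGM, AGS], results for symmetric perturbations [UB], and first-order precision estimates [CRV]. To my knowledge, the bound of [ABG] is still the best for general valuation data, and no general converse is known.

Converses exist for related inequalities. Horn [Ho] treated Weyl's inequalities, and Kottwitz and Rapoport [KR] treated Mazur's. Both concern singular values rather than entries. The closest analogue of our main theorem, and the model for its statement, is the description by Bochi and Bonatti [BB] of the Lyapunov spectra obtainable by perturbing long periodic orbits over $\mathbb R$.

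### 1.3 The optimal bound at arbitrary precision

Our *data* consist of an arbitrary matrix polynomial $\mathcal B$ and precisions $A_e\in G\cup\{\infty\}$, indexed by the positions $e=(\ell,i,j)$. Put $E=\{e:A_e<\infty\}$. Let $\mathcal A(x)$ be obtained from $\mathcal B$ by adding $\epsilon^{A_e}x_e$ in each position $e\in E$, and set
$$D=\{\mathcal A(x):x\in\mathfrak m^E\},\qquad \overline D=\{\mathcal A(x):x\in\mathcal O^E\}.$$
Thus $D$ consists of all $\mathcal B+o(\epsilon^A)$, and $\overline D$ of all $\mathcal B+O(\epsilon^A)$. Define
$$\Phi(\gamma)=\min_{|I|=|J|}\Big(\nu_\gamma\det\mathcal B[I,J]+\operatorname{per}\widehat A(\gamma)[I^c,J^c]\Big).\tag{1}$$
We assume that $\Phi$ is finite, which means that $\det\mathcal A(x)$ is not identically zero. Let $\Gamma$ be the polygon with $\Phi(\gamma)=\min_k(\Gamma(k)+(N-k)\gamma)$.

**Theorem 1.**

(a) Every $\mathcal A(x)\in\overline D$ satisfies $\mathrm{NP}(\mathcal A(x))\ge\Gamma$, with equality when the residue of $x$ avoids a hypersurface. There are members of $D$ whose polygons are arbitrarily close to $\Gamma$.

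(b) All members of $D$ have the same contact set $T$ with $\Gamma$, namely that of $\mathcal B$.

(c) Let $\gamma\in G$, and let $p\in\mathbb F[Y]$ be the reduction of $\epsilon^{-\Phi(\gamma)}\det\mathcal B(\epsilon^\gamma Y)$.

- If $p\neq0$, then for every $\mathcal A\in D$ the leading coefficients of the eigenvalues of valuation $\gamma$ are the nonzero roots of $p$.
- If $p=0$, then every $z\in K$ of valuation $\gamma$, apart from those with one of finitely many leading coefficients, is a root of $\det\mathcal A$ for some $\mathcal A\in D$.

By (a), $\Gamma$ depends only on $\overline D$. For the first-order data of [ABG], we may therefore compute it with centre $0$, or with centre $Y^dI$ in the monic case. This gives the polygon with slopes $\gamma_i$, and $p$ is $\det a^{(\gamma)}$. So Theorem 1 contains the three results above over $K$. Higher precision shrinks $\overline D$ and can only raise $\Gamma$.

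### 1.4 The converse

Let $Z$ be the cyclic shift $(Zy)_t=y_{t+1}$, $t\in\mathbb Z/m$. The *$m$-fold cyclic blow-up* of the data has centre
$$\mathcal B^{[m]}=\sum_\ell Y^\ell\,\mathcal B_\ell\otimes Z^{\ell-d}.$$
Its precision array $A^{[m]}$ replaces each $A_e$ by a constant $m\times m$ block. Let $D^{[m]}$ be the corresponding set.

A *word* $w=\mathcal A^{(m)}\cdots\mathcal A^{(1)}\in D^m$, of length $|w|=m$, defines a member $\mathcal A_w$ of $D^{[m]}$ by
$$(\mathcal A_w\,y)_t=\sum_\ell Y^\ell\mathcal A^{(t)}_\ell\,y_{t+\ell-d}.$$
This is the eigenproblem of a periodic recurrence, each step of which is compatible with the data.

**Theorem 2 (main theorem).** Assume that $A_{\ell ij}<\infty$ whenever $\ell<d$, and that $\det\mathcal A_d$ is not identically zero on $D$. For every polygon $\Pi$, the following are equivalent.

1. $\Pi\ge\Gamma$, with contact set $T$.
2. For some $m$, some member of $D^{[m]}$ has Newton polygon $\Pi^{[m]}$.
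3. For every sufficiently large $m$, there is $w\in D^m$ with $\mathrm{NP}(\mathcal A_w)=\Pi^{[m]}$.

The theorem covers monic and non-monic polynomials, and $\mathcal B$ may be arbitrarily degenerate. For matrices, statement 3 says that some product of $m$ matrices compatible with the data has eigenvalue valuations exactly $m\Lambda_1,\dots,m\Lambda_n$, where the $\Lambda_i$ are the slopes of $\Pi$.

**Example.** Consider the following variant of [ABG, Example 8.4]:
$$\begin{pmatrix}b_{11}\epsilon&b_{12}&b_{13}\epsilon\\ b_{21}\epsilon&b_{22}\epsilon&b_{23}\\ b_{31}\epsilon^3&b_{32}\epsilon&b_{33}\epsilon\end{pmatrix},\qquad b_{12}b_{21}=-b_{23}b_{32}\ne0,\quad b_{11}\ne b_{33}.$$
The tropical eigenvalues are $\frac12,\frac12,1$, while $\nu(c_1)\ge1$, $\nu(c_2)\ge2$ and $\nu(c_3)=2$. The auxiliary polynomials of [ABG] locate no eigenvalue.

If the entries are known to first order, then $T=\{0,3\}$. By Theorem 2, the ordered triples that occur in blow-ups are exactly those with $\Lambda_1>\frac12$ and $\sum\Lambda_i=2$.

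If the entries are known up to relative error $o(\epsilon)$, then $\Gamma$ is a segment of slope $\frac23$. Theorem 1 gives the leading terms $\lambda\epsilon^{2/3}$, with $\lambda^3=b_{12}b_{21}(b_{11}-b_{33})$.

### 1.5 When only the valuations are known

Now let $A\in G^{n\times n}$, as in [ABG, Theorem 4.4], and let $\Gamma(k)=\gamma_1+\dots+\gamma_k$. An *exact lift* of $A^{[m]}$ is a matrix whose entries have exactly the valuations prescribed by $A^{[m]}$. A nondecreasing $\Lambda\in(G\cup\{\infty\})^n$ is *stably realizable* if, for some $m$, an exact lift of $A^{[m]}$ has eigenvalue valuations $\Lambda_i$, each repeated $m$ times.

For each vertex $k$ of $\Gamma$, fix $\gamma\in G$ with $\gamma_k<\gamma<\gamma_{k+1}$, where $\gamma_0=-\infty$ and $\gamma_{n+1}=\infty$. Form a bipartite multigraph on the rows and columns, with *ordinary* edges $(i,j)$ of weight $A_{ij}$ and *starred* edges $(i,i)^*$ of weight $\gamma$. Let $H_k$ be the union of its minimum-weight perfect matchings.

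Let $\mathfrak B_k$ be the set of connected components of $H_k$, omitting isolated starred edges. We say that $k$ *depends on* a set $S$ of vertices if
$$\mathfrak B_k\subseteq\bigcup_{l\in S}\mathfrak B_l.$$

**Theorem 3.** There are constants $\eta>0$ and $c$, depending only on $A$, for which the following hold.

(a) *New inequalities.* Let $m\ge1$, let the entries of $\mathcal M$ have valuations at least $A^{[m]}$, and put $\delta_k=\mathrm{NP}(\mathcal M)(mk)-m\Gamma(k)$. If $k$ depends on $S$, then
$$\sum_{l\in S}\delta_l\ge\min(\delta_k,\eta).$$

(b) *Converse up to a constant.* For every $m\ge2$, every polynomial $Y^{nm}+\sum_{k\ge1}c_kY^{nm-k}$ with $\nu(c_k)\ge\Gamma^{[m]}(k)+c$ is the characteristic polynomial of an exact lift of $A^{[m]}$.

(c) *Classification.* Suppose $\Lambda$ satisfies the majorization inequalities, and let $S\subseteq\{0,\dots,n\}$ be the set of indices at which equality holds. Stable realizability of $\Lambda$ depends only on $S$. If the $\gamma_i$ are distinct, then $\Lambda$ is stably realizable if and only if $S$ contains every index that depends on it.

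Majorization says only that $\delta_l\ge0$, so (a) strengthens it already for $m=1$. For instance, $A=\left(\begin{smallmatrix}0&a\\a&2\end{smallmatrix}\right)$ has tropical eigenvalues $0,2$ for all $a\ge1$. If $a>1$, then $\Lambda_1+\Lambda_2=2$ forces $\Lambda_1=0$. If $a=1$, every majorized pair is stably realizable.

## 2. The bound and its invariance under blow-up

The methods of this section are standard. Formula (1) is a valued form of the expansion of a mixed matrix [Mu]. Lemma 6 is a version of the blow-up invariance of symbolic matrices with rank-one coefficients; see [Hi, Iw].

For a polynomial or matrix $F$ over $K$, let $\nu(F)$ be the least valuation of its coefficients or entries. *Multi-affine* means of degree at most one in each variable.

**Lemma 4.** Let $F\in K[x_1,\dots,x_q]$ be nonzero and multi-affine.

(a) On $\mathcal O^q$ we have $\nu(F(x))\ge\nu(F)$, with equality for generic residue. On $\mathfrak m^q$ we have $\nu(F(x)-F(0))>\nu(F)$ and $\inf\nu(F(x))=\nu(F)$. For finitely many $F$, these infima can be approached simultaneously.

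(b) Suppose $\nu(F(x))$ is not constant on $\mathfrak m^q$. Then there are a coordinate $x_e$ and a nonempty open set of values of the other coordinates in $\mathfrak m$, for which $F$ is a nonconstant affine function of $x_e$ with its zero in $\mathfrak m$.

*Proof.* (a) Only the infimum needs comment. Take $x=\epsilon^ay$, with $a>0$ small and $y\in\mathcal O^q$ of generic residue. Then $\nu(F(x))\le\nu(F)+qa$.

(b) Pass between two points with different valuations by changing one coordinate at a time. On one of the resulting lines, $F=u+vx_e$ has nonconstant valuation on $\mathfrak m$. This means $\nu(u)>\nu(v)$, which is an open condition on the other coordinates. ∎

**Proof of Theorem 1.** The Laplace expansion gives
$$\det\mathcal A(x)=\sum_\mu\pm\det\mathcal B[I_\mu,J_\mu]\prod_{e=(\ell,i,j)\in\mu}\epsilon^{A_e}Y^\ell x_e.$$
Here $\mu\subseteq E$ runs over the sets of positions with distinct rows and distinct columns, and $I_\mu,J_\mu$ are the unused rows and columns. So $\Phi(\gamma)$ is the least $\nu_\gamma$ of the coefficient of a monomial in $x$. Hence $\Gamma$ is the hull of the points $(k,\nu(c_k))$, with $c_k$ regarded as a polynomial in $x$. Lemma 4(a) now gives (a).

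The same lemma shows that $T_0=\{k:\nu(c_k(x))=\Gamma(k)<\infty\}$ is independent of $x\in\mathfrak m^E$. By convexity, the contact set is the union of the convex hulls of the parts of $T_0$ lying under the faces of $\Gamma$. This proves (b).

The reduction of $\epsilon^{-\Phi(\gamma)}\det\mathcal A(\epsilon^\gamma Y)$ equals $p$ for every $\mathcal A\in D$. If $p\ne0$, factoring the determinant into linear factors gives the first case of (c).

If $p=0$, choose a coefficient $h(Y)$ of a monomial in $x$ with $\nu_\gamma(h)=\Phi(\gamma)$. For $\nu(z)=\gamma$, outside finitely many leading coefficients,
$$\nu(h(z))=\Phi(\gamma)<\nu(\det\mathcal B(z)).$$
By Lemma 4, the polynomial $x\mapsto\det\mathcal A(x)|_{Y=z}$ has nonconstant valuation on $\mathfrak m^E$, and so has a zero there. ∎

**Lemma 5.** Let $M$ be a square matrix over a valued field whose principal minors have nonnegative valuation. Give the arc $(e,f)$ the valuation of $M_{ef}$ as its weight. Then every closed walk has nonnegative weight.

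*Proof.* Suppose not. Let $I$ be a smallest node set carrying a negative cycle, and let $\omega<0$ be the least weight of a Hamiltonian cycle on $I$.

Suppose two different Hamiltonian cycles have weight $\omega$. An arc of the second that is not in the first closes up, along the first, to a cycle of length less than $|I|$. The remaining arcs of the two cycles decompose into cycles, at most one of which is Hamiltonian. This gives $2\omega\ge\omega$, which is false.

So exactly one permutation of $I$ has least weight, and $\det M[I,I]$ has valuation $\omega<0$. This is a contradiction. ∎

**Lemma 6.** The $m$-fold blow-up of the data has polygon $\Gamma^{[m]}$ and contact set $mT$.

*Proof.* Fix $\gamma$, and choose $\mathcal A^0=\mathcal A(x^0)\in\overline D$ with polygon $\Gamma$. Write
$$\mathcal A(x^0+x)=\mathcal A^0+U\operatorname{diag}(x)V,$$
where column $e=(\ell,i,j)$ of $U$ is $\epsilon^{A_e}Y^\ell\mathbf e_i$ and row $e$ of $V$ is $\mathbf e_j^{\mathsf T}$. Put $M=V(\mathcal A^0)^{-1}U$. Then
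$$\det\mathcal A(x^0+x)=\det\mathcal A^0\cdot\det(I+\operatorname{diag}(x)M).$$
Every coefficient in $x$ on the left has $\nu_\gamma\ge\Phi(\gamma)=\nu_\gamma\det\mathcal A^0$. So Lemma 5 applies to $M$ over $(K(Y),\nu_\gamma)$.

For a polynomial $q\neq0$, we have $\det q(YZ)=\prod_\omega q(\omega Y)$. The product is over the eigenvalues of $Z$ with multiplicity, and these are roots of unity. This determinant therefore has valuation $m\nu_\gamma(q)$. By Cramer's rule, the entries of $f(YZ)$ have valuation at least $\nu_\gamma(f)$, for every $f\in K(Y)$.

A member of the blown-up set $\overline D$, multiplied on the right by $I\otimes Z^d$, has the form
$$\mathcal A^0(YZ)+U(YZ)\operatorname{diag}(X_e)(V\otimes I),\qquad X_e\in\mathcal O^{m\times m}.$$
Its determinant is
$$\det\mathcal A^0(YZ)\cdot\det\big(I+\operatorname{diag}(X_e)M(YZ)\big).$$
The first factor has valuation $m\Phi(\gamma)$. The entries in block $(e,f)$ of $\operatorname{diag}(X_e)M(YZ)$ have valuation at least $\nu_\gamma(M_{ef})$. All its cycles thus have nonnegative weight, so the second factor has nonnegative valuation. That factor is $1$ when all $X_e$ vanish. Hence the blown-up function $\Phi$ is $m\Phi$.

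Finally, $\det\mathcal B^{[m]}=\pm\prod_\omega\det\mathcal B(\omega Y)$ has polygon $\mathrm{NP}(\mathcal B)^{[m]}$. This gives the contact set. ∎

Theorem 1 and Lemma 6 prove $2\Rightarrow1$ in Theorem 2, and $3\Rightarrow2$ is trivial.

## 3. Proof of the converse

Assume the hypotheses of Theorem 2. They imply that $\Gamma$ is finite on $[0,N]$.

For each integer $k\notin T$ we construct a short word, a *window*, in which one parameter makes a single minor of order $k$ vanish. We then separate the windows by long powers of a fixed word, so that they act almost independently. This use of long powers is familiar from the theory of proximal linear maps [Be].

### 3.1 Transfer matrices

Call a letter $\mathcal A\in D$ *invertible* if $\mathcal A_0$ and $\mathcal A_d$ are invertible. Call a word invertible if all its letters are. For an invertible letter, define
$$C(\mathcal A)(v^0,\dots,v^{d-1})=\Big(v^1,\dots,v^{d-1},-\mathcal A_d^{-1}\sum_{\ell<d}\mathcal A_\ell v^\ell\Big),\qquad \rho_k(\mathcal A)=\det\mathcal A_d\cdot\wedge^kC(\mathcal A).$$
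Extend $C$ and $\rho_k$ multiplicatively to words.

Adding $x$ to one coordinate of an invertible letter has the effect
$$\det\mathcal A_d\mapsto(1+\kappa x)\det\mathcal A_d,\qquad C\mapsto C+\frac{x}{1+\kappa x}R,\qquad \operatorname{rank}R=1.\tag{2}$$
For a coordinate with $\ell<d$ this is clear, with $\kappa=0$. For $\ell=d$ it is the Sherman–Morrison formula.

The minors of $C+\sigma R$ are affine in $\sigma$. So the entries of $\rho_k(w)$ are rational functions that are affine in each coordinate, hence multi-affine polynomials. This defines $\rho_k(w)$ for all words.

**Lemma 7.**

(a) For $w\in D^m$, we have $\det\mathcal A_w=\sum_k(-1)^k\operatorname{tr}\rho_k(w)\,Y^{m(N-k)}$.

(b) If $L\ge d$, the matrices $C(w)$, for invertible $w$ in any nonempty open subset of $D^L$, are Zariski dense in $GL_N(K)$.

*Proof.* (a) By density we may assume that $w$ is invertible. Factoring out the leading coefficients, we may assume that its letters are monic. The companion matrix of $\mathcal A_w$ acts on tuples $(u^0,\dots,u^{d-1})$. In the coordinates $v_t^\ell=u^\ell_{t+\ell-d}$, it is the map $v\mapsto v'$ given by $v'_{t+1}=C(\mathcal A^{(t)})v_t$. This block-cyclic map has characteristic polynomial $\det(Y^mI-C(w))$.

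(b) It suffices to show that the rational map $w\mapsto C(w)$ is dominant for $L=d$. Fix invertible leading coefficients. By hypothesis, $N^2$ free coordinates remain. Applying the $d$ letters successively to $(v^0,\dots,v^{d-1})$ produces new vectors $v^d,\dots,v^{2d-1}$, and $C(w)$ records all of them. So $C(w)$ determines all partial products, and hence all letters. An injective morphism between irreducible varieties of the same dimension is dominant. ∎

Let $\Pi_w$ be the hull of the points $(k,\nu(\operatorname{tr}\rho_k(w)))$. By Theorem 1 and Lemmas 6 and 7,
$$\Pi_w\ge|w|\,\Gamma,\quad\text{with contact set }T.\tag{3}$$

For invertible $w$, order the eigenvalues $\lambda_i$ of $C(w)$ by increasing valuation. The eigenvalues of $\rho_k(w)$ are
$$\mu_I=\rho_0(w)\prod_{i\in I}\lambda_i,\qquad|I|=k.$$
Their least valuation is $\nu(\mu_{[k]})=\Pi_w(k)$. If $k$ is a vertex of $\Pi_w$, it is attained only at $I=[k]$.

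### 3.2 Windows

Given a basis of $K^N$ and a set $I\subseteq[N]$, let $\Delta_I(w)$ be the diagonal entry of $\rho_{|I|}(w)$ indexed by $I$.

**Lemma 8.** Fix any basis and any $k\in\{0,\dots,N\}\setminus T$. There is a family of words $z(s)$, $s\in\mathfrak m$, obtained by adding $s$ to one coordinate of a fixed word, such that
$$\Delta_{[k]}(z(s))=\beta s\ \text{ with }\beta\ne0,\qquad \Delta_I(z(0))\ne0\ \text{ for all }I\ne[k].$$

*Proof.* **Step 1: finding a zero.** For invertible $u,v\in D^d$, consider the linear functional
$$\phi_{u,v}(X)=(\rho_k(u)X\rho_k(v))_{[k],[k]}$$
on $\operatorname{End}(\wedge^kK^N)$. If all these functionals vanish at $X$, then Lemma 7(b) gives $(\wedge^kP\,X\,\wedge^kQ)_{[k],[k]}=0$ for all $P,Q\in GL_N$. Permutation matrices then give $X=0$.

So finitely many of the functionals span the dual space. Taking the minimum over this finite family,
$$\min_\phi\nu(\phi(X))=\nu(X)+O(1),\quad\text{uniformly in }X\neq0.$$

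Since $k\notin T$, Theorem 1 shows that $\mathrm{NP}(\mathcal A)(k)$ approaches $\Gamma(k)$ on $D$ without reaching it. Letters whose polygons are close to $\Gamma$ are invertible. So there are invertible letters $\mathcal A,\mathcal A'$ with $\mathrm{NP}(\mathcal A)(k)\ne\mathrm{NP}(\mathcal A')(k)$.

Putting $\rho_k(\mathcal A)$ in triangular form with small off-diagonal entries shows that
$$\nu(\rho_k(\mathcal A)^L)=L\cdot\mathrm{NP}(\mathcal A)(k)+O(1),$$
and likewise for $\mathcal A'$. Hence, for large $L$ and some $u,v$,
$$\nu(\Delta_{[k]}(u\mathcal A^Lv))\ne\nu(\Delta_{[k]}(u\mathcal A'^Lv)).$$

Apply the argument of Lemma 4(b), changing only the middle $L$ letters. We obtain a coordinate $x$ in a letter that has at least $d$ letters on each side. On a nonempty open set of values of all the other coordinates, $\Delta_{[k]}$ is a nonconstant affine function of $x$ with its zero in $\mathfrak m$.

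**Step 2: separating this zero from the others.** Choose a point of that open set, and translate $x$ within $\mathfrak m$, so that the word at $x=0$ is invertible. Freeze the other coordinates of the letter containing $x$. By (2), the transfer matrix of the word is
$$P(C+\sigma R)Q,\qquad\sigma=\frac{x}{1+\kappa x}.$$
As the letters on the two sides vary in small open sets, $(P,Q)$ ranges over a Zariski dense subset of $GL_N\times GL_N$.

Write the principal minor of this matrix on $I$ as $a_I(1+\theta_I\sigma)$. For $P=(CQ)^{-1}$ we have
$$a_I=1,\qquad\theta_I=\sum_{i\in I}(Q^{-1}C^{-1}RQ)_{ii}.$$
In particular $a_I\not\equiv0$, so $\theta_I$ is a well-defined rational function of $(P,Q)$. Rank-one matrices of equal trace are conjugate. Therefore the diagonal of $Q^{-1}C^{-1}RQ$ can be any nonzero vector with the prescribed sum, and $\theta_I$ is nonconstant for $\emptyset\ne I\ne[N]$. The functions $\theta_\emptyset$ and $\theta_{[N]}$ are constant.

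The function $\theta_I$ depends only on the pairs (row $i$ of $P$, column $i$ of $Q$) with $i\in I$, and it is symmetric in these pairs. When it is nonconstant, it therefore depends on each of them. It follows that the functions $\theta_I$ are pairwise distinct, except possibly for $\theta_\emptyset$ and $\theta_{[N]}$.

Choose the letters on the two sides so that all $a_I$ are nonzero and distinct functions $\theta_I$ take distinct values. By (2), $\Delta_I$ is then a nonzero multiple of $1+(\kappa+\theta_I)x$. So two different $\Delta_I$ have no common zero, except possibly for
$$\Delta_\emptyset=\prod_t\det\mathcal A_d^{(t)}\quad\text{and}\quad\Delta_{[N]}=\pm\prod_t\det\mathcal A_0^{(t)}.$$
At most one of these two involves $x$, so they have no common zero either. Take $s=x-x_0$, where $x_0\in\mathfrak m$ is the zero of $\Delta_{[k]}$. ∎

### 3.3 A nearly optimal word with enough vertices

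**Lemma 9.** For every $\alpha>0$ there is an invertible word $g$ such that $C(g)$ is diagonalizable, $\Pi_g<|g|(\Gamma+\alpha)$, and every integer $k\in[0,N]\setminus T$ is a vertex of $\Pi_g$.

*Proof.* Decrease $\alpha$ so that the following holds: for integers $j<k<j'$, the chord of $\Gamma$ over $[j,j']$ exceeds $\Gamma(k)$ at $k$ either by $0$ or by at least $\alpha$.

Consider the words with $|g|\ge d$ and $\Pi_g<|g|(\Gamma+\alpha)$. They exist by Theorem 1(a), on taking a power of a suitable letter. They are invertible because $\Pi_g$ is finite at $0$ and $N$. Choose one with the largest number of vertices.

The polygon is locally constant near an invertible word. By Lemma 7(b), we may therefore assume that, for each $l$, the numbers $\mu_I$ with $|I|=l$ are distinct. In particular $C(g)$ is diagonalizable. Work in its eigenbasis, ordered by valuation.

Suppose an integer $k\notin T$ lies in the interior of an edge $[j,j']$ of $\Pi_g$. If both $j$ and $j'$ were in $T$, then by (3) the function $\Pi_g/|g|$ would be a chord of $\Gamma$ there. Its excess at $k$ would lie strictly between $0$ and $\alpha$, which we have excluded. So one endpoint is outside $T$. Let $z(s)$ be the window of Lemma 8 for that endpoint, and put
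$$b_l(r,s)=\frac{\operatorname{tr}\rho_l(z(s)g^r)}{\mu_{[l]}^r}=\sum_{|I|=l}\Big(\frac{\mu_I}{\mu_{[l]}}\Big)^r\Delta_I(z(s)).$$
The polygon $\Pi_{z(s)g^r}$ is the hull of the points $(l,\ r\Pi_g(l)+\nu(b_l(r,s)))$. We use three facts.

- The valuations $\nu(b_l(r,s))$ are bounded below, since all the ratios lie in $\mathcal O$.
- If $l$ is a vertex of $\Pi_g$ and $s\ne0$ is small, then $b_l(r,s)\to\Delta_{[l]}(z(s))\ne0$ as $r\to\infty$.
- There is a constant $c'$, independent of small $s$, such that $\nu(b_k(r,s))\le c'$ for infinitely many $r$.

For the third fact, choose a polynomial $\sum_i\omega_iX^i$ that equals $1$ at $X=1$ and vanishes at the other ratios $\mu_I/\mu_{[k]}$. Then
$$\sum_i\omega_i\,b_k(r+i,s)=\Delta_{[k]}(z(s))\quad\text{for all }r.$$
The right side has constant finite valuation for small $s$, which gives the claim.

As $s\to0$, one of $\nu(\Delta_{[j]}(z(s)))$ and $\nu(\Delta_{[j']}(z(s)))$ tends to infinity, while the other stays constant. Fix $s\ne0$ so small that the chord joining these two values over $[j,j']$ passes strictly above $(k,c')$.

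By the first two facts, for large $r$ every vertex of $\Pi_g$ is a vertex of $\Pi_{z(s)g^r}$, and $\Pi_{z(s)g^r}=r\Pi_g+O(1)$. So $z(s)g^r$ still satisfies the strict bound involving $\alpha$. By the third fact, for infinitely many $r$ its polygon also has a vertex strictly between $j$ and $j'$. This contradicts the choice of $g$. ∎

### 3.4 Prescribing the coefficients

The next result is stronger than we need, since it prescribes the coefficients themselves.

**Proposition 10.** For every $\alpha>0$ there is $m_0$ with the following property. Let $m\ge m_0$, and for each $k\in\{0,\dots,N\}\setminus T$ let $\zeta_k\in K$ satisfy $\nu(\zeta_k)\ge m(\Gamma(k)+\alpha)$. Then some $w\in D^m$ has $\operatorname{tr}\rho_k(w)=\zeta_k$ for all these $k$.

*Proof.* Let $J=\{0,\dots,N\}\setminus T$ and $q=|J|$. We may assume $q\geq1$. Take $g$ from Lemma 9, work in its ordered eigenbasis, and take a window $z_l$ for each $l\in J$.

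By Lemma 7(b), each length at least $d$ has a word $u$ with $\Delta_{[k]}(u)\ne0$ for all $k$. Fix one such word for each residue class of lengths modulo $(q+1)|g|$. Every large $m$ is then the length of a word
$$w_r(s)=u\,g^r\prod_{l\in J}\big(z_l(s_l)\,g^r\big),\qquad s\in\mathfrak m^J,$$
and $m=(q+1)r|g|+O(1)$.

Each $k\in J$ is a vertex of $\Pi_g$. So $\rho_k(g)^r/\mu_{[k]}^r$ tends to the coordinate projection onto the line indexed by $[k]$. Consequently
$$F_k^{(r)}(s):=\frac{\operatorname{tr}\rho_k(w_r(s))}{\mu_{[k]}^{(q+1)r}}\ \longrightarrow\ F_k(s):=\Delta_{[k]}(u)\prod_{l\in J}\Delta_{[k]}(z_l(s_l)),$$
coefficientwise as multi-affine polynomials in $s$.

By Lemma 8, $F_k$ is $s_k$ times a polynomial that does not vanish at $0$. Thus $F=(F_k)_{k\in J}$ satisfies $F(0)=0$, and its Jacobian $F'(0)$ is diagonal and invertible.

The normalized targets $\xi_k=\zeta_k/\mu_{[k]}^{(q+1)r}$ tend to $0$, uniformly in the admissible $\zeta$, because $\Pi_g(k)<|g|(\Gamma(k)+\alpha)$. Fix a small nonzero $\pi\in\mathfrak m$. For all large $r$, the polynomial map
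$$y\longmapsto\pi^{-1}F'(0)^{-1}\big(F^{(r)}(\pi y)-\xi\big)$$
has coefficients in $\mathcal O$ and reduces to the identity modulo $\mathfrak m$.

The ring $\mathcal O$ is henselian because $K$ is algebraically closed. The multivariate Hensel lemma therefore gives a zero $y\in\mathfrak m^J$. The word $w_r(\pi y)$ is as required. ∎

**Proof of Theorem 2, $1\Rightarrow3$.** Choose $\alpha>0$ with $\Pi(k)\ge\Gamma(k)+\alpha$ at all integers $k\notin T$. For large $m$, Proposition 10 gives $w\in D^m$ with $\nu(\operatorname{tr}\rho_k(w))=m\Pi(k)$ at these integers.

At integers $k\in T$, (3) gives
$$\nu(\operatorname{tr}\rho_k(w))\ge\Pi_w(k)=m\Gamma(k)=m\Pi(k).$$
All the points defining $\Pi_w$ thus lie on or above the convex function $m\Pi$, so $\Pi_w\ge m\Pi$. We also have $\Pi_w(k)\le m\Pi(k)$ at every integer. Hence $\Pi_w=m\Pi$, and Lemma 7(a) gives $\mathrm{NP}(\mathcal A_w)=\Pi^{[m]}$. ∎

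## 4. Proof of Theorem 3

Write a matrix with valuations at least $A^{[m]}$ in block form as $\mathcal M=(\epsilon^{A_{ij}}X_{ij})$, with $X_{ij}\in\mathcal O^{m\times m}$. Let $\overline X_{ij}$ be the reductions. By Lemma 6, the tropical polygon of $A^{[m]}$ is $\Gamma^{[m]}$.

**Lemma 11.** If no $\overline X_{ij}$ is a scalar matrix, then $\mathcal M$ is conjugate to an exact lift of $A^{[m]}$.

*Proof.* A nonscalar matrix $X$ over $\mathbb F$ has a vector $v$ with $v$ and $Xv$ independent. Given $a\ne b$, take a basis with $v$ in position $b$ and $Xv-v$ in position $a$. In this basis, the entries $(a,b)$ and $(b,b)$ of $X$ both equal $1$. So for generic $\overline h\in GL_m(\mathbb F)$, all entries of all the matrices $\overline h^{-1}\overline X_{ij}\overline h$ are nonzero. Lift $\overline h$ to $h\in GL_m(\mathcal O)$ and conjugate by $I\otimes h$. ∎

### Part (a)

Let $\eta$ be the least difference in weight between a nonoptimal and an optimal perfect matching, over the finitely many weighted graphs of §1.5.

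Fix a vertex $k$ and its $\gamma$. Every optimal matching has exactly $k$ ordinary edges, of total weight $\Gamma(k)$. By complementary slackness, every perfect matching of $H_k$ is optimal. In particular $H_k$ has no parallel edges, and all perfect matchings of a given component have the same number of ordinary edges.

For $b\in\mathfrak B_k$, let $f_b(X)$ be the determinant of the following block matrix on the rows and columns of $b$. It has $-X_{ij}$ at the ordinary edges, $I_m$ at the starred edges, and zero elsewhere.

Expand $\det(YI-\mathcal M)$ as a sum over perfect matchings, with starred edges contributing $Y$. Each such matching projects to an $m$-regular bipartite multigraph on the $n$ rows and $n$ columns. By König's theorem, this multigraph is a sum of $m$ perfect matchings. Either it is supported on $H_k$, or its weight is at least $m\Phi(\gamma)+\eta$. Therefore
$$\det(YI-\mathcal M)=\pm\epsilon^{m\Gamma(k)}Y^{m(n-k)}\prod_{b\in\mathfrak B_k}f_b(X)+R(Y),\qquad\nu_\gamma(R)\ge m\Phi(\gamma)+\eta.$$

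Put $\tau_k=\sum_{b\in\mathfrak B_k}\nu(f_b(X))$. If $\tau_k<\eta$, the first term is the unique dominant one for $\nu_\gamma$, so $\delta_k=\tau_k$. Otherwise the whole determinant has $\nu_\gamma\ge m\Phi(\gamma)+\eta$, so $\delta_k\ge\eta$. Thus
$$\min(\delta_k,\eta)=\min(\tau_k,\eta).\tag{4}$$
All $\nu(f_b(X))$ are nonnegative. If $k$ depends on $S$, then $\tau_k\le\sum_{l\in S}\tau_l$, and (a) follows from (4). ∎

### Part (b)

By Theorem 1(a) and a small perturbation, $A$ has an exact lift $V\operatorname{diag}(\lambda_i)V^{-1}$ with $\nu(\lambda_i)=\gamma_i$. Choose $a\in G$ such that
$$a\ge\gamma_n,\qquad a+\nu(V)+\nu(V^{-1})>\max_{i,j} A_{ij},$$
and put $c=\sum_i(a-\gamma_i)$.

For $1\le j<nm$, put $\sigma_j=\epsilon^a$ if $m$ divides $j$, and $\sigma_j=\lambda_{\lceil j/m\rceil}$ otherwise. Let $H$ be the matrix with superdiagonal $(\sigma_j)$, first column
$$y_k=-c_k/(\sigma_1\cdots\sigma_{k-1}),$$
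and zeros elsewhere. Its characteristic polynomial is the prescribed one. Moreover
$$a+\nu(\sigma_1\cdots\sigma_{k-1})=\Gamma^{[m]}(k)+\sum_{i\le\lceil k/m\rceil}(a-\gamma_i)\le\nu(c_k),$$
so $\nu(y_k)\ge a$.

Hence $\nu(H-\operatorname{diag}(\lambda_i)\otimes J_m)\ge a$, where $J_m$ is the nilpotent Jordan block. The matrix $(V\otimes I)H(V\otimes I)^{-1}$ therefore has valuations at least $A^{[m]}$, and each $\overline X_{ij}$ is a nonzero multiple of $J_m$. Lemma 11 finishes the proof. ∎

### Part (c)

Let $\Pi$ be the polygon of $\Lambda$.

**Reduction.** It suffices to find $p$ and a matrix $\mathcal M_0$ with valuations at least $A^{[p]}$, such that all $\overline X_{ij}$ are nonzero and $\mathcal M_0$ has the same contact set as $\Pi^{[p]}$.

Indeed, apply Theorem 2 with centre $YI-\mathcal M_0$, exact leading coefficient and precision $A^{[p]}$. For large $m$ it gives a matrix with polygon $\Pi^{[pm]}$. The blocks of this matrix reduce to the nonscalar matrices $\overline X_{ij}\otimes Z^{-1}$, so Lemma 11 applies.

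An exact lift realizing any sequence with the same set $S$ can serve as $\mathcal M_0$. This proves the first assertion of (c).

Now assume the $\gamma_i$ are distinct, so that every integer in $[0,n]$ is a vertex. The condition on $S$ is necessary by (a). Suppose it holds. We construct $\mathcal M_0$.

**For $m=1$, the polynomials $f_b$ are irreducible over $\mathbb F$ and pairwise non-associate.** First give each starred edge a variable $z_i$ of its own, obtaining a polynomial $\tilde f_b$. It involves every edge of $b$, and it is homogeneous of degree one in the variables at each node. In a factorization, each node therefore belongs to exactly one factor. Both ends of an edge belong to the factor containing its variable. Since $b$ is connected, $\tilde f_b$ is irreducible.

Dividing each starred row by $z_i$ gives $\tilde f_b=(\prod z_i)\,f_b(x_{ij}/z_i)$, with $z_i=1$ in the other rows. A nontrivial factorization of $f_b$ would thus factor $\tilde f_b$ in $\mathbb F[x,z^{\pm1}]$. So $f_b$, which is nonconstant, is irreducible.

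The variables of $f_b$ are the ordinary edges of $b$, and these meet all its nodes. A row of $b$ carries a starred edge exactly when some monomial of $f_b$ has no variable from that row. So $f_b$, up to a scalar, determines $b$.

**Periodic matrices.** Take $X_{ij}=\operatorname{diag}(x_{ij}^{(t)})_{t\in\mathbb Z/p}\,Z^{-1}$. By Lemma 7(a), which is a polynomial identity, the resulting Newton polygon has its vertices at multiples of $p$.

Give the ordinary edges of a component $b$ cost $1$ and its starred edges cost $0$. All its perfect matchings have the same cost, and every edge lies in one of them. By integral duality for the assignment problem, there are integers $u_i,v_j$ such that $u_i+v_j$ equals the cost of each edge $(i,j)$ of $b$.

Group together the rows $(i,s+u_i)$ and the columns $(j,s-v_j)$ having the same $s$. This makes the matrix defining $f_b(X)$ block diagonal, and gives
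$$f_b(X)=\pm\prod_{s\in\mathbb Z/p}f_{b,s},\qquad f_{b,s}=f_b\big((x_{ij}^{(s+u_i)})_{ij}\big).$$
Each $f_{b,s}$ is irreducible and involves only times within a bounded distance of $s$. For $b\ne b'$, the polynomials $f_{b,s}$ and $f_{b',s'}$ are non-associate, as one sees by forgetting the time index.

**Choice of residues.** Let $\mathfrak U=\bigcup_{l\in S}\mathfrak B_l$. Take $p$ large. For each component $b\in\bigcup_k\mathfrak B_k$ outside $\mathfrak U$, choose a time $s_b$, with these times far from each other and from $0$. Let $W$ be the variety over $\mathbb F$ defined by the equations $f_{b,s_b}=0$. These equations involve disjoint sets of variables. So $W$ is a product of irreducible hypersurfaces and an affine space, and is irreducible.

For $b'\in\mathfrak U$, each $f_{b',s}$ shares variables with at most one of the equations and is not divisible by it. By the Nullstellensatz, it does not vanish identically on $W$. Neither does any $x_{ij}^{(0)}$. Choose a point of $W$ at which all these polynomials are nonzero, and lift it to $\mathcal O$. This defines $\mathcal M_0$.

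All its blocks $\overline X_{ij}$ are nonzero. By (4), $\delta_k=0$ if and only if $\mathfrak B_k\subseteq\mathfrak U$. By the hypothesis on $S$, this holds if and only if $k\in S$. Since the vertices of $\mathrm{NP}(\mathcal M_0)$ lie at multiples of $p$, its contact set is that of $\Pi^{[p]}$. ∎

## 5. Why blow-ups are needed

For matrix data with centre $0$, condition 1 of Theorem 2 is strict majorization, which can be checked in polynomial time [BuB]. Unless P = NP, no such criterion exists for $m=1$.

**Proposition 12.** Over the Puiseux series, the following problem is NP-hard: given integral $A$ and $\Lambda$, decide whether some matrix with $\nu(\mathcal M_{ij})>A_{ij}$ has eigenvalue valuations $\Lambda$.

*Proof.* Given positive integers $\ell_i$ in unary, with sum $n=qB$, it is NP-hard to decide whether they can be split into $q$ groups of sum $B$. This follows from the strong NP-completeness of 3-PARTITION [GJ].

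Let $A$ be $0$ on the arcs of disjoint cycles of lengths $\ell_i$, and $nq$ elsewhere. Let $\Lambda$ contain each of $1,\dots,q$ exactly $B$ times.

Given a splitting, put $\epsilon^j$ on the cycles of group $j$ and zero elsewhere. This matrix realizes $\Lambda$.

Conversely, suppose $\mathcal M$ realizes $\Lambda$. Up to coefficients of valuation greater than $nq$, its characteristic polynomial is $\prod_i(Y^{\ell_i}-z_i)$, where $z_i$ is the product of the entries along cycle $i$. The polygon of $\Lambda$ has height at most $nq$, so the two polynomials have the same polygon. All roots of one factor have the same valuation. Grouping the factors by that valuation gives a splitting. ∎

**Scope.** We work over valued fields, and do not treat the ring of germs of continuous functions also considered in [ABG]. Theorem 1 allows coefficients that are known exactly. Theorem 2 allows them only in $\mathcal A_d$, and Theorem 3 requires $A$ to be finite. Theorem 2 allows any multiplicities of the tropical eigenvalues, whereas the explicit list of admissible sets $S$ in Theorem 3(c) is proved only when they are distinct.
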